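\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal L_p}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathrm L}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent$\circ~$\textsc{Step #1}. \textit{#2.}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\sign}{sign}

\title[Optimal smoothing for $0$-order $p$-Laplacians]{Optimal smoothing effects, time regularity and asymptotics for $0$-order $p$-Laplacian evolution problems}
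\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\partial_tu(x,t)=\int_{\R^n}|u(x+z,t)-u(x,t)|^{p-2}\big(u(x+z,t)-u(x,t)\big)\,d\mu(z),
\]
where $p>2$ and $\mu$ is an even probability measure. Bonforte and Salort proved an $\LL^q$--$\LL^\infty$ smoothing effect when $\mu$ has a bounded, compactly supported density $J$. We show that smoothing holds if and only if some convolution power of $\mu$ is not singular, and that solutions then decay at least as fast as those of the local $p$-Laplacian flow. For their kernels we find the best constants, and we determine the worst-case size of $\|u(t)\|_\infty$ to two terms, at all times. If $J$ has a finite $p$-th moment, every integrable solution approaches a Barenblatt solution of a local anisotropic equation, uniformly and in $\LL^1$. Finally we prove their conjecture that the time regularity $C^p_t$ is optimal for non-integer $p$, and show that higher time regularity holds only when $p$ is an even integer.
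\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge1$ and $p>2$, and let $\mu$ be an even Borel probability measure on $\R^n$. The associated \emph{$0$-order $p$-Laplacian} is
\[
\J u(x):=\int_{\R^n}|u(x+z)-u(x)|^{p-2}\big(u(x+z)-u(x)\big)\,d\mu(z),
\]
and our subject is the \emph{Cauchy problem}
\begin{equation}\label{C}\tag{C}
u_t=\J u\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
The main example is $\mu=J\,dz$, for which the basic theory can be found in \cite{AMRT}.

The linear equation ($p=2$) keeps every singularity of the datum. Bonforte and Salort \cite[Theorem 1.2]{BS} discovered that the nonlinear one does not: if $J$ is bounded and compactly supported, with $J(0)>0$, then
\begin{equation}\label{BS}
\|u(t)\|_{\infty}\le \mathsf K_1\,t^{-\frac1{p-2}}+\mathsf K_2\|u_0\|_q\qquad\text{for all }t>0 .
\end{equation}
(Evenness of $J$ is used in their proofs as well.) The second part of their theorem states that bounded solutions are of class $C^p$ in time, and $C^\infty$ if $p$ is an integer. They conjecture that $C^p_t$ is optimal for non-integer $p$. The right-hand side of \eqref{BS} does not tend to zero as $t\to\infty$. We are thus led to three questions:
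\begin{center}
\textit{Which kernels produce bounded solutions, and what is the best bound?\\
How smooth in time is a bounded solution?\\
What does a solution look like for large times?}
\end{center}

\noindent\textbf{The kernel.} Following the terminology of random walks, we call $\mu$ \emph{spread out} if some convolution power $\mu^{*m}$, $m\ge1$, is not singular with respect to Lebesgue measure. Every $J\in\LL^1$ gives such a measure. So does the uniform measure on a sphere when $n\ge2$, while atomic measures are not spread out. This condition turns out to be necessary and sufficient for smoothing.

\smallskip
\noindent\textbf{Two time scales.} For short times the supremum is governed by the ODE $Y'=-Y^{p-1}$, and for long times by the local $p$-Laplacian. Accordingly we set, for $1\le q<\infty$,
\[
Y(t):=\big((p-2)t\big)^{-\frac1{p-2}},\qquad
\alpha_q:=\frac{n}{n(p-2)+pq},\qquad
\gamma_q:=\frac{pq}{n(p-2)+pq}=1-(p-2)\alpha_q .
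\]

\subsection{Precise statement of the main results}

Solutions are understood as in Definition \ref{def}. We write $\|\cdot\|_q$ for the norm of $\LL^q(\R^n)$ and $q'$ for the conjugate exponent. Unless otherwise stated, $C,c>0$ depend only on $n,p,q,\mu$.

\begin{thm}[Smoothing effects and decay]\label{T1}
Let $p>2$ and $1\le q<\infty$.
\begin{enumerate}
\item[(a)] If $\mu$ is spread out, the solution of \eqref{C} with $u_0\in\LL^q$ satisfies
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C\Big(t^{-\frac1{p-2}}+t^{-\alpha_q}\|u_0\|_q^{\gamma_q}\Big)\qquad\text{for all }t>0 .
\end{equation}
\item[(b)] If $\mu$ is not spread out, there is $u_0\ge0$, belonging to $\LL^r$ for all $1\le r<\infty$, such that $u(t)\notin\LL^\infty$ for every $t\ge0$.
\item[(c)] If $\mu=J\,dz$, any two solutions with $u_0,v_0\in\LL^q$ satisfy
\begin{equation}\label{diff}
\|u(t)-v(t)\|_\infty\le C\Big(t^{-\frac1{p-2}}+t^{-\alpha_q}\|u_0-v_0\|_q^{\gamma_q}\Big)\qquad\text{for all }t>0 .
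\end{equation}
\end{enumerate}
\end{thm}

To measure sharpness we introduce the best possible bound,
\[
\Phi_q(t,M):=\sup\big\{\|u(t)\|_\infty:\ \|u_0\|_q\le M\big\},\qquad t,M>0 .
\]

\begin{thm}[Optimal bounds]\label{T2}
Let $p>2$, $1\le q<\infty$ and $\mu=J\,dz$ with $J\in\LL^{q'}$.
\begin{enumerate}
\item[(a)] For all $u_0,v_0\in\LL^q$ and $t>0$,
\begin{align}
\|u(t)\|_\infty&\le Y(t)+\min\Big\{\|J\|_{q'}\|u_0\|_q\,,\ C\,t^{-\alpha_q}\|u_0\|_q^{\gamma_q}\Big\},\label{opt}\\
\|u(t)-v(t)\|_\infty&\le 2Y(t)+\|J\|_{q'}\|u_0-v_0\|_q .\label{optdiff}
\end{align}
\item[(b)] For every $M>0$, \ $\displaystyle\lim_{t\to0^+}\big(\Phi_q(t,M)-Y(t)\big)=\|J\|_{q'}M$.
\item[(c)] If moreover $\int|z|^pJ\,dz<\infty$, then for all $t,M>0$
\[
c\min\big\{M,\ t^{-\alpha_q}M^{\gamma_q}\big\}\le\Phi_q(t,M)-Y(t)\le C\min\big\{M,\ t^{-\alpha_q}M^{\gamma_q}\big\}.
\]
\end{enumerate}
\end{thm}

All parts apply to the kernels of \cite{BS}. The least admissible $\mathsf K_1$ in \eqref{BS} is therefore $(p-2)^{-1/(p-2)}$, and with this value the least $\mathsf K_2$ is $\|J\|_{q'}$. Taking $v=-u$ shows that \eqref{optdiff} is optimal in the same sense.

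\begin{thm}[Optimal regularity in time]\label{T3}
Let $p>2$, $k:=\lceil p\rceil-1$ and $\mu\ne\delta_0$.
\begin{enumerate}
\item[(a)] Bounded solutions are of class $C^{k,p-k}$ in time, with values in $\LL^\infty$. They are analytic in time if $p$ is an even integer.
\item[(b)] Given $t_0>0$, there is $u_0\in\LL^1\cap\LL^\infty$ such that, for all $x$ in a set of positive measure,
\begin{equation}\label{expansion}
u(x,t_0+s)=Q_x(s)+\tfrac1p\,b(x)\,|s|^p+o(|s|^p)\qquad\text{as }s\to0,
\end{equation}
where $Q_x$ is a polynomial and $b(x)\neq0$. Hence, if $p$ is not an integer, $u(x,\cdot)$ is not $C^{k,\theta}$ near $t_0$ for any $\theta>p-k$. If $p$ is odd, $u(x,\cdot)$ is not $p$ times differentiable at $t_0$.
\end{enumerate}
\end{thm}

Part (a) is contained in \cite[Theorems 1.2(b) and 1.4(a)]{BS} for the kernels considered there; the new statement is (b). It proves the optimality conjecture for every non-integer $p>2$ and every kernel. It also shows that the $C^\infty$ and analytic regularity stated in those two theorems for all integers $p$ fails when $p$ is odd. The argument in \cite{BS} treats $|s|^{p-2}s$ as a polynomial, which requires $p$ to be even.

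We now describe the large-time profile. For $\mu=J\,dz$ with $\int|z|^pJ\,dz<\infty$, put
\[
H(\xi):=\frac1{2p}\int_{\R^n}|z\cdot\xi|^pJ(z)\,dz,\qquad
\beta:=\frac1{n(p-2)+p},\qquad \sigma:=\frac{p-2}{p-1},\qquad V(y):=\frac1\beta H^*(\beta y),
\]
where $H^*$ is the Legendre transform of $H$. For $M\in\R$ let
\[
F_M:=\sign(M)\big(\sigma(c_M-V)_+\big)^{1/\sigma},\qquad
\mathcal B_M(x,t):=t^{-n\beta}F_M(t^{-\beta}x),
\]
with $c_M\ge0$ determined by $\int F_M=M$. This is the Barenblatt solution of $U_t=\operatorname{div}\big((\nabla H)(\nabla U)\big)$. If $J$ is radial, that equation is $U_t=a\Delta_pU$ with $a=\frac12\int|z_1|^pJ\,dz$.

\begin{thm}[Asymptotic behaviour]\label{T4}
Let $p>2$ and $\mu=J\,dz$ with $\int|z|^pJ\,dz<\infty$. Let $u_0\in\LL^1$, possibly changing sign, and $M=\int u_0$. Then
\[
\lim_{t\to\infty}\Big(\|u(t)-\mathcal B_M(t)\|_1+t^{n\beta}\|u(t)-\mathcal B_M(t)\|_\infty\Big)=0 .
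\]
\end{thm}

We do not treat $p\le2$, bounded domains, or the preservation of spatial derivatives, all of which are also studied in \cite{BS}.

\subsection{Related results, novelties and main ideas of the proofs}

Besides \cite{BS}, the closest smoothing result is that of Bonforte and Endal \cite{BE} for porous medium equations of order zero. Ignat and Rossi \cite{IR} obtained the decay of $\LL^r$ norms, $r<\infty$, for solutions of \eqref{C} with data already in $\LL^1\cap\LL^\infty$; see \cite{IPRS} for other kernels. The exponents $\alpha_q,\gamma_q$ are those of the local flow \cite{Ver}. Andreucci and Tedeev \cite{AT} proved sharp supremum bounds on graphs, with these exponents on $\mathbb Z^n$; there $\ell^q\subset\ell^\infty$, so boundedness is not an issue.

Convergence to the fundamental solution is due to Kamin and V\'azquez \cite{KV} for the local $p$-Laplacian, and to V\'azquez \cite{Vaz} for the fractional one. For linear equations of order zero see \cite{CCR}. The nonlocal-to-local limits in \cite{AMRT} concern rescaled kernels and a fixed datum, whereas the large-time problem leads to a Dirac mass. We know of no earlier result for \eqref{C} on the decay of the supremum or on the asymptotic profile.

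\smallskip
\noindent\textbf{Smoothing.} A differential inequality for $\esssup u(t)$ gives the sharp constants. For singular $\mu$ we use the B\'enilan--Crandall estimate \cite{BC}, as in \cite{BS}, and iterate the resulting pointwise inequality along several jumps. For the decay we run a De Giorgi iteration driven by a Faber--Krahn inequality, in the spirit of \cite{AT}. That inequality is obtained by averaging translations, as in \cite{CS}. It gives no gain on small sets, a feature familiar from the linear theory \cite{BP}. We therefore stop the iteration when the level sets reach unit measure, and finish with the short-time estimate.

\smallskip
\noindent\textbf{Time regularity.} Problem \eqref{C} can be solved backwards for a short time. A solution can thus be made to pass through a step function, where the singularity of $|s|^{p-2}s$ becomes visible.

\smallskip
\noindent\textbf{Asymptotics.} We use the entropy of the local equation \cite{Ag,DD} and show that it is almost monotone along the nonlocal flow. The dissipation is lower semicontinuous by an argument of the type introduced in \cite{BBM}, and uniform compactness comes from \eqref{diff}. No uniqueness theorem for the limit equation is needed.

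\subsection{Organization of the paper}
Sections \ref{S2} and \ref{S3} fix the notation and collect basic facts. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

\section{Notations}\label{S2}

We write $X:=\LL^1\cap\LL^\infty$, $L_p(s):=|s|^{p-2}s$, and
\[
D_zf:=f(\cdot+z)-f,\qquad Pf(x):=\int f(x+z)\,d\mu(z),\qquad \E(f):=\iint|D_zf|^p\,d\mu(z)\,dx .
\]
By Fubini's theorem $P$ and $\J$ are well defined on classes of a.e.\ equal functions, and $P$ is a contraction on each $\LL^q$. The map $(x,z)\mapsto(x+z,-z)$ preserves $dx\,d\mu(z)$ and changes the sign of $D_zf(x)$. We call this \emph{symmetry}. It gives
\begin{equation}\label{parts}
\int\phi\,\J f\,dx=-\frac12\iint L_p(D_zf)\,D_z\phi\,d\mu\,dx
\end{equation}
whenever $\phi\,L_p(D_zf)$ is integrable. We also recall that
\begin{equation}\label{mono}
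L_p(a)-L_p(b)\ge2^{2-p}(a-b)^{p-1}\qquad\text{for }a\ge b .
\end{equation}
If $\mu$ is spread out, we fix $m\ge1$, $\theta>0$ and a bounded probability density $K$ with
\begin{equation}\label{minor}
\mu^{*m}\ge\theta K\,dz .
\end{equation}
When $\mu=J\,dz$ we take $m=1$.

\section{Properties of solutions}\label{S3}

A \emph{bounded solution} is a solution of $u_t=\J u$ of class $C^1$ in time with values in $\LL^\infty$. We always use a representative that is $C^1$ in $t$ for a.e.\ $x$.

\begin{lema}[Evolution of the supremum]\label{max}
Let $u,v$ be bounded solutions on $[0,T]$, $w:=u-v$ and $N(t):=\esssup w(t)$. Then $N$ is Lipschitz and, for a.e.\ $t$,
\[
N'(t)\le-\kappa\,\essinf P\big[(N(t)-w(t))^{p-1}\big]\le0 .
\]
Here $\kappa=2^{2-p}$ in general, and $\kappa=1$ if $v=0$.
\end{lema}

\begin{proof}
Fix $t$ and put $g=N(t)-w(t)\ge0$, so that $D_zu=D_zv+g(x)-g(x+z)$. Let $\Lambda$ be a Lipschitz constant of $L_p$ on a large bounded interval. By \eqref{mono}, or directly if $v=0$,
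\[
L_p(D_zu)-L_p(D_zv)\le\Lambda g(x)+L_p\big(D_zv-g(x+z)\big)-L_p(D_zv)\le\Lambda g(x)-\kappa\,g(x+z)^{p-1}.
\]
For $0<h\le1/\Lambda$ it follows that $w+hw_t\le N-h\kappa P(g^{p-1})$. Since $w(t+h)=w(t)+hw_t(t)+o(h)$ in $\LL^\infty$, the claim follows.
\end{proof}

The next facts are standard for $\mu=J\,dz$, see \cite{AMRT,BC,BS}. We prove them for general $\mu$.

\begin{prop}\label{basic}
Each $u_0\in\LL^\infty$ generates a unique bounded solution on $[0,\infty)$, and the comparison principle holds. Let $u,v$ be two such solutions, $w=u-v$ and $k\ge0$.
\begin{enumerate}
\item[(i)] If $u_0,v_0\in\LL^q$, then $u,v\in C^1([0,\infty);\LL^q)$, and $\|(w(t)-k)_+\|_q$ and $\|w(t)\|_q$ are nonincreasing.
\item[(ii)] If $u_0,v_0\in X$, then $\int u(t)$ is constant, $\E(u(t))$ is nonincreasing, and
\[
\frac d{dt}\|u\|_2^2=-\E(u),\qquad \frac d{dt}\|(w-k)_+\|_2^2\le-2^{2-p}\E\big((w-k)_+\big).
\]
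\item[(iii)] For $\lambda>0$, $\lambda u(x,\lambda^{p-2}t)$ is the solution with datum $\lambda u_0$. If $u_0\ge0$, then $u_t\ge-u^{p-1}$ and $u_t\ge-u/((p-2)t)$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $\J$ is Lipschitz on bounded subsets of $\LL^\infty$ and of $\LL^q\cap\LL^\infty$. Picard's theorem gives local solutions, forwards and backwards in time. Lemma \ref{max} gives comparison and $\|u(t)\|_\infty\le\|u_0\|_\infty$. Together with
\begin{equation}\label{lin}
|\J u|\le(2\|u\|_\infty)^{p-2}\big(|u|+P|u|\big),
\end{equation}
this excludes blow-up in both spaces.

For $q>1$ and $\Theta(s)=(s-k)_+^q$, formula \eqref{parts} gives
\[
\frac d{dt}\int\Theta(w)=-\frac12\iint\big(L_p(D_zu)-L_p(D_zv)\big)D_z\Theta'(w)\,d\mu\,dx\le0,
\]
because both factors have the sign of $D_zw$. Letting $q\downarrow1$ covers $q=1$, and exchanging $u$ and $v$ completes (i). Taking $q=2$ and using \eqref{mono} and $|D_z(w-k)_+|\le|D_zw|$, we get the last inequality in (ii). The rest of (ii) follows from \eqref{parts} with $\phi=1,u,u_t$; in particular $\frac d{dt}\E(u)=-2p\|u_t\|_2^2$.

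The scaling in (iii) is immediate, and $u_t\ge-u^{p-1}$ follows from $u(x+z)\ge0$. Finally, comparison gives $\lambda u(x,\lambda^{p-2}t)\ge u(x,t)$ for $\lambda\ge1$, and we differentiate at $\lambda=1$.
\end{proof}

\begin{defn}\label{def}
For $u_0\in\LL^q$, $1\le q<\infty$, the \emph{solution} of \eqref{C} is the limit in $C([0,\infty);\LL^q)$ of the bounded solutions with data $u_{0,j}\in X$, $u_{0,j}\to u_0$ in $\LL^q$.
\end{defn}

By (i), the limit exists, does not depend on the approximation, and inherits comparison and $\LL^q$-contractivity. In the setting of \cite{BS} it is the solution constructed there. If $u(t_0)\in\LL^\infty$, it is a bounded solution for $t\ge t_0$. The $\LL^\infty$ norm is lower semicontinuous under $\LL^q$ convergence, so \emph{it suffices to prove all upper bounds for data in $X$}.

\section{\texorpdfstring{$\LL^q$--$\LL^\infty$}{Lq-Linfty} smoothing effects}\label{S4}

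\subsection{The estimate for short times}

\begin{lema}\label{short}
Let $u_0,v_0\in X$, $w=u-v$, $k\ge0$, $0\le s<t$ and $1\le q<\infty$.
\begin{enumerate}
\item[(a)] If $\mu\ge\theta K\,dz$, with $\theta>0$ and $K\in\LL^{q'}$ a probability density, then, with $\kappa$ as in Lemma \ref{max},
\[
w(t)\le k+\|K\|_{q'}\|(w(s)-k)_+\|_q+Y\big(\kappa\theta(t-s)\big).
\]
\item[(b)] If $\mu$ is spread out, then $u(t)\le k+C\|(u(s)-k)_+\|_q+CY(t-s)$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Put $b=k+\|K\|_{q'}\|(w(s)-k)_+\|_q$. By H\"older's inequality and Proposition \ref{basic}(i), $\int K(z)w(x+z,\tau)\,dz\le b$ for $\tau\ge s$. Jensen's inequality then gives $P[(N-w)^{p-1}]\ge\theta(N-b)_+^{p-1}$. By Lemma \ref{max}, $(N-b)'\le-\kappa\theta(N-b)_+^{p-1}$ on $(s,t)$, and integration gives the claim.

(b) By comparison, $u(s+\cdot)-k$ lies below the solution with datum $(u(s)-k)_+$. So we may assume $s=k=0$ and $u\ge0$. Let $N=\|u(t)\|_\infty$, $g=N-u(t)\ge0$ and $d=N/((p-2)t)$. Proposition \ref{basic}(iii) gives $\J g=-u_t\le d$. By \eqref{mono},
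\[
L_p\big(g(x+z)-g(x)\big)\ge2^{2-p}g(x+z)^{p-1}-g(x)^{p-1}.
\]
Hence $P(g^{p-1})\le2^{p-2}(g^{p-1}+d)$, and so $P(g^{p-1}+d)\le2^{p-1}(g^{p-1}+d)$. We iterate this $m$ times and use \eqref{minor} and Jensen's inequality:
\[
\theta\big(N-\|K\|_{q'}\|u(t)\|_q\big)_+^{p-1}\le P^m(g^{p-1})\le2^{m(p-1)}(g^{p-1}+d)\qquad\text{a.e.}
\]
Since $\essinf g=0$, the left-hand side is at most $2^{m(p-1)}d$. Thus either $N\le2\|K\|_{q'}\|u(t)\|_q\le C\|u_0\|_q$, or $N^{p-2}\le C/t$.
\end{proof}

\subsection{The estimate for all times}

\begin{lema}\label{FK}
Let $\mu$ be spread out and $f\in\LL^p$. Then
\begin{equation}\label{transl}
\|D_hf\|_p\le C(1+|h|)\,\E(f)^{1/p}\qquad\text{for all }h\in\R^n .
\end{equation}
If $|\{f\ne0\}|\le\rho^n$ with $\rho\ge1$, then $\|f\|_p^p\le C\rho^p\E(f)$.
\end{lema}

\begin{proof}
The function $\omega(h)=\|D_hf\|_p$ is even and subadditive. Hence
\[
\theta\int\omega K\,dz\le\int\omega\,d\mu^{*m}\le m\int\omega\,d\mu\le m\,\E(f)^{1/p}.
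\]
Choose $r>0$ such that $K_h:=\min\{K,K(\cdot+h)\}$ has integral at least $\frac12$ for $|h|\le r$. Integrating $\omega(h)\le\omega(z)+\omega(z+h)$ against $K_h(z)\,dz$ gives $\omega(h)\le4\int\omega K$ for $|h|\le r$. Subadditivity yields \eqref{transl}.

Let $B$ be the ball of measure $2\rho^n$ centred at $0$. For each $x$, we have $f(x+h)=0$ for at least half of the $h\in B$. So $|f(x)|^p\le\frac2{|B|}\int_B|D_hf(x)|^p\,dh$. Integrate in $x$ and use \eqref{transl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a) and (c)]
Let $u_0,v_0\in X$, with $v_0=0$ in case (a). Put $w=u-v$ and $M=\|u_0-v_0\|_q$, which we may assume positive. Since $\J$ is odd, it suffices to bound $w(T)$ from above, for a given $T>0$.

\step{1}{Decay of a truncation} Suppose that $k\ge0$, $\rho\ge1$ and $|\{w(t)>k\}|\le\rho^n$ for all $t\ge s$. Put $f=(w-k)_+$ and $y=\rho^{-n}\|f\|_2^2$. For $t\ge s$, H\"older's inequality and Lemma \ref{FK} give
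\[
y^{p/2}\le\rho^{-n}\|f\|_p^p\le C\rho^{p-n}\E(f).
\]
By Proposition \ref{basic}(ii), $y'\le-c\rho^{-p}y^{p/2}$. Therefore, for every $\tau>0$,
\begin{equation}\label{trunc}
\|(w(t)-k)_+\|_2\le C_0\,\rho^{n/2}\,(\rho^p/\tau)^{\frac1{p-2}}\qquad\text{for all }t\ge s+\tau .
\end{equation}

\step{2}{A finite iteration} Let $R=2^\ell$, with $\ell\ge0$ an integer. Set $s_0=0$, $k_0=MR^{-n/q}$ and, for $0\le j\le\ell$,
\[
\rho_j=2^{-j}R,\quad\tau_j=2^{-j-2}T,\quad h_j=2^{\frac n2}C_0(\rho_j^p/\tau_j)^{\frac1{p-2}},\quad s_{j+1}=s_j+\tau_j,\quad k_{j+1}=k_j+h_j .
\]
We claim that $|\{w(t)>k_j\}|\le\rho_j^n$ for all $t\ge s_j$ and $0\le j\le\ell$. For $j=0$ this is Chebyshev's inequality, as $\|w(t)\|_q\le M$. If it holds for some $j<\ell$, then \eqref{trunc} gives, for $t\ge s_{j+1}$,
\[
|\{w(t)>k_{j+1}\}|\le h_j^{-2}\|(w(t)-k_j)_+\|_2^2\le2^{-n}\rho_j^n=\rho_{j+1}^n .
\]
This proves the claim. Since $\rho_\ell=1$ and $s_{\ell+1}\le T/2$, one more use of \eqref{trunc} gives $\|(w(T/2)-k_\ell)_+\|_2\le h_\ell$.

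\step{3}{Conclusion} Apply Lemma \ref{short} on $[T/2,T]$ with exponent $2$ and level $k_\ell$. As $h_j=C2^{-j(p-1)/(p-2)}(R^p/T)^{1/(p-2)}$ is summable in $j$, we obtain
\[
w(T)\le k_\ell+Ch_\ell+CY(T/2)\le MR^{-n/q}+C(R^p/T)^{\frac1{p-2}},
\]
with $C$ independent of $\ell$. If $TM^{p-2}\le1$, the choice $R=1$ gives $w(T)\le CT^{-1/(p-2)}$. Otherwise we take $R$ within a factor $2$ of $(TM^{p-2})^{q\alpha_q/n}$. Both terms are then at most $CT^{-\alpha_q}M^{\gamma_q}$.
\end{proof}

\subsection{Kernels without smoothing}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
For $j\ge1$, the finite measure
\[
\nu_j=\sum_{i\ge0}\frac{j^{i(p-1)}}{i!}\,\mu^{*i},\qquad \mu^{*0}=\delta_0,
\]
is singular. Choose a compact Lebesgue-null set $E_j$ with $\nu_j(\R^n\setminus E_j)\le\frac12$. Then choose $r_j>0$ such that $O_j=E_j+B_{r_j}$ has measure at most $2^{-j}$.

Let $u_j$ be the solution with datum $j\chi_{O_j}$, and $g=j-u_j$. Then $0\le g\le j$ and
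\[
g_t=\J g\le P(g^{p-1})\le j^{p-2}Pg .
\]
Iterating the integral form of this inequality gives, for $t\le j$,
\[
g(x,t)\le\sum_{i\ge0}\frac{(tj^{p-2})^i}{i!}P^i[g(\cdot,0)](x)\le j\,\nu_j\big(\{z:x+z\notin O_j\}\big).
\]
For $x\in B_{r_j}$ we have $x+E_j\subset O_j$. Hence $u_j(x,t)\ge j/2$ for a.e.\ $x\in B_{r_j}$ and all $t\le j$.

The function $u_0=\sum_jj\chi_{O_j}$ satisfies $\|u_0\|_r\le\sum_jj2^{-j/r}<\infty$. By comparison, $\|u(t)\|_\infty\ge j/2$ for every $j\ge t$.
\end{proof}

\subsection{Optimal bounds}

\begin{proof}[Proof of Theorem \ref{T2}]
\step{1}{Upper bounds} Apply Lemma \ref{short}(a) to $\pm w$, with $K=J$, $\theta=1$ and $s=k=0$. Since $Y(2^{2-p}t)=2Y(t)$, this gives \eqref{optdiff}. For $v=0$ it gives $\|u(t)\|_\infty\le Y(t)+\|J\|_{q'}M$, where $M=\|u_0\|_q$.

If $tM^{p-2}\le1$, then $M\le t^{-\alpha_q}M^{\gamma_q}$. If $tM^{p-2}\ge1$, then $t^{-1/(p-2)}\le t^{-\alpha_q}M^{\gamma_q}$, and we use \eqref{smooth}. This proves (a), and with it the upper bounds in (b) and (c).

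By scaling, $\Phi_q(t,M)=t^{-1/(p-2)}\varphi(t^{1/(p-2)}M)$, where $\varphi:=\Phi_q(1,\cdot)$ is nondecreasing. It remains to bound $\varphi$ from below.

\step{2}{A thin spike over a small background} Fix $0<\ell<\|J\|_{q'}$. By duality there is $0\le\psi\in C_c(\R^n)$ with $\|\psi\|_q<1$ and $P\psi(0)>\ell$. Then $P\psi\ge\ell_1>\ell$ on some ball $B_{r_0}$. We claim that
\begin{equation}\label{low1}
\varphi(M)\ge Y(1)+\ell M\qquad\text{for all sufficiently small }M .
\end{equation}
Let $v$ be the solution with datum $M\psi$, and $\zeta=M\|\psi\|_\infty\ge M\ell$. Then $0\le v\le\zeta$ and $|v_t|\le\zeta^{p-1}$. So $Pv\ge M\ell_1-\zeta^{p-1}$ on $B_{r_0}\times[0,1]$.

Given $A\ge1$, take $r\le r_0$ so small that $u_0=M\psi+A\chi_{B_r}$ has $\|u_0\|_q\le M$. For a.e.\ $x\in B_r$, the function $a(t)=u(x,t)$ satisfies $a'\ge-a^{p-1}$ and $a(0)\ge A$. Hence $a\ge a_0:=(p-1)^{-1/(p-2)}$ on $[0,1]$. Take $M$, independently of $A$, so small that
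\[
\zeta<a_0,\qquad (1-\zeta/a_0)^{p-2}\,(M\ell_1-\zeta^{p-1})\ge M\ell .
\]
Using $u\ge v$, the mean value theorem and convexity, we get on $[0,1]$
\begin{align*}
-a'\le\int\big(a-v(x+z,t)\big)^{p-1}d\mu(z)&\le a^{p-1}-(p-1)(a-\zeta)^{p-2}Pv(x,t)\\
&\le a^{p-1}-(p-1)a^{p-2}M\ell\ \le\ (a-M\ell)^{p-1}.
\end{align*}
Thus $a(1)\ge M\ell+\big(p-2+(A-M\ell)^{2-p}\big)^{-1/(p-2)}$. Letting $A\to\infty$ gives \eqref{low1}, and (b) follows.

\step{3}{A wide bump} Assume $\int|z|^pJ<\infty$, and fix $0\le\psi\in C_c^\infty$ with $\|\psi\|_q=1$. For $R>0$ let $A=MR^{-n/q}$ and $u_0=A\psi(\cdot/R)$. Then $\|u_0\|_q=M$, $\|u_0\|_2^2=cA^2R^n$ and $\E(u_0)\le CA^pR^{n-p}$. Choose $R$ so that $A^{p-2}R^{-p}$ equals a small constant. Then $A=cM^{\gamma_q}$, and Proposition \ref{basic}(ii) gives
\[
\|u(1)\|_2^2\ge\|u_0\|_2^2-\E(u_0)\ge\tfrac12\|u_0\|_2^2 .
\]
Hence $\varphi(M)\ge\|u(1)\|_2^2/\|u_0\|_1\ge cM^{\gamma_q}$ for all $M>0$.

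We use this for large $M$, \eqref{low1} for small $M$, and the monotonicity of $\varphi$ in between. The result is $\varphi(M)-Y(1)\ge c\min\{M,M^{\gamma_q}\}$, which is (c) after scaling.
\end{proof}

\section{Regularity in time}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) The function $L_p$ is locally of class $C^{k-1,p-k}$. So is the map $\J:\LL^\infty\to\LL^\infty$, being the composition of the superposition operator of $L_p$ with bounded linear maps. Solutions of $u_t=\J u$ gain one derivative. If $p$ is even, $\J$ is a continuous polynomial map, and solutions are analytic.

(b) \step{1}{Construction} Since $\mu\ne\delta_0$, there are a unit vector $e$ and $r>0$ such that $Z=\{z:z\cdot e>2r\}$ has $\mu(Z)>0$. Let $E=B_r$. Let $u(s)$, $|s|\le s_0$, be the local solution in $X$ with $u(0)=\chi_E$. We take $s_0$ so small that $\|u(s)-\chi_E\|_\infty\le\frac14$ for $|s|\le s_0$.

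We shall prove the expansion \eqref{expansion} at $s=0$. The datum $u(-s_0)$ then settles the case $t_0=s_0$, and scaling gives every $t_0>0$.

\step{2}{The expansion} Put $g=u_s(0)=P\chi_E-\chi_E\in X$. For $x\notin E$ we split
\[
u_s(x,s)=\int\chi_E(x+z)L_p(D_zu)\,d\mu+\int\chi_{E^c}(x+z)L_p(D_zu)\,d\mu=:I_1(s)+I_2(s).
\]
In $I_1$ we have $D_zu\in[\frac12,\frac32]$, where $L_p$ is smooth. As in (a), $u$ is $C^k$ in $s$, hence so is $I_1$. Since $k\ge p-1$, $I_1$ is a polynomial up to $o(|s|^{p-1})$.

In $I_2$ we have $D_zu=s\,D_zg+O(s^2)$ uniformly, because $k\ge2$. Thus
\[
I_2(s)=b(x)L_p(s)+O(|s|^p),\qquad b(x):=\int\chi_{E^c}(x+z)L_p\big(D_zg(x)\big)\,d\mu(z).
\]
Integrating in $s$ gives \eqref{expansion} for a.e.\ $x\notin E$.

\step{3}{The coefficient does not vanish} Suppose that $b=0$ a.e.\ in $E^c$. By symmetry,
\[
0=\int_{E^c}b\,g\,dx=-\frac12\iint\chi_{E^c}(x)\chi_{E^c}(x+z)|D_zg|^p\,d\mu\,dx .
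\]
The half-space $\Pi=\{x\cdot e>r\}$ lies in $E^c$, and $\Pi+z\subset\Pi$ for $z\in Z$. So there is $z\in Z$ with $g(\cdot+z)=g$ a.e.\ in $\Pi$. Then $\int_\Pi g=\int_{\Pi+jz}g\to0$ as $j\to\infty$. On the other hand,
\[
\int_\Pi g=\int|\Pi\cap(E-z)|\,d\mu(z)\ge\mu(-Z)\,|E|>0,
\]
a contradiction.

Finally, each regularity property excluded in (b) would give a Taylor polynomial with remainder $o(|s|^p)$. This is incompatible with \eqref{expansion} unless $p$ is an even integer.
\end{proof}

\section{Some consequences}\label{S6}

In this section $\mu=J\,dz$, and constants may also depend on $\|u_0\|_1$. Note that $\alpha_1=n\beta$ and $\frac1{p-2}-n\beta=\frac{p\beta}{p-2}>0$.

\subsection{H\"older regularity at large scales}
Solutions need not be continuous. On the scale $t^\beta$, however, they are H\"older continuous up to a vanishing error.

\begin{cor}\label{holder}
If $u_0\in\LL^1$, then for $t\ge1$ and $h\in\R^n$,
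\[
\|u(t)\|_\infty\le Ct^{-n\beta},\qquad \|D_hu(t)\|_\infty\le Ct^{-n\beta}\big((1+|h|)\,t^{-\beta}\big)^{\gamma_p}.
\]
\end{cor}

\begin{proof}
The first bound follows from \eqref{smooth}. By \eqref{smooth} and Proposition \ref{basic}(ii),
\[
\E(u(t/2))\le\tfrac4t\|u(t/4)\|_2^2\le Ct^{-1-n\beta}.
\]
So \eqref{transl} gives $\|D_hu(t/2)\|_p\le C(1+|h|)t^{-\beta}\,t^{-n\beta/p'}$. Now apply \eqref{diff} with $q=p$ to $u(\cdot+h,\cdot)$ and $u$, starting at time $t/2$. The claim follows from $\alpha_p+\gamma_pn\beta/p'=n\beta$ and $t^{-1/(p-2)}\le t^{-n\beta}t^{-\beta\gamma_p}$.
\end{proof}

\subsection{Asymptotic behaviour}
Assume $\int|z|^pJ<\infty$. Then $H$ is even, $C^1$, strictly convex and $p$-homogeneous. Hence $V$ is even, $C^1$, convex, $p'$-homogeneous and comparable to $|y|^{p'}$. We have $\nabla V(y)=(\nabla H^*)(\beta y)$, and the Fenchel and Euler identities give
\begin{equation}\label{HV}
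H(\nabla V)=\beta\,y\cdot\nabla V-H^*(\beta y)=\beta(p'-1)V .
\end{equation}
For $s\ge0$ define
\[
G(s)=\frac{s^{1+\sigma}}{\sigma(1+\sigma)},\qquad\text{so that}\quad G''(s)=s^{-\frac1{p-1}},\qquad\text{and}\qquad\Psi(s)=\int_0^sG''(r)^{1/p}\,dr .
\]
For $a,b\ge0$, not both zero, the quantity $\Delta(a,b):=L_p(a-b)\big(G'(a)-G'(b)\big)$ satisfies
\begin{equation}\label{Delta}
\Delta(a,b)\ge|\Psi(a)-\Psi(b)|^p,\qquad\Delta(a,b)\ge|a-b|^p\Big(\frac{a+b}2\Big)^{-\frac1{p-1}} .
\end{equation}
The first inequality is H\"older's, and the second follows from the convexity of $G''$.

Given a solution $u$ and $t\ge1$, we rescale by
\[
\eps=t^{-\beta},\qquad\tilde u(y,t)=t^{n\beta}u(t^\beta y,t),\qquad f=|\tilde u(\cdot,t)|,
\]
and we define the entropy and the nonlocal Fisher information
\[
\F(t)=\int\big(G(f)+Vf\big)\,dy,\qquad I(t)=\frac1{2p}\iint\Big|\frac{D_{\eps z}\Psi(f)}\eps\Big|^p\,d\mu\,dy .
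\]
By Corollary \ref{holder},
\begin{equation}\label{resc}
\|\tilde u(t)\|_1+\|\tilde u(t)\|_\infty\le C,\qquad\|D_h\tilde u(t)\|_\infty\le C(\eps+|h|)^{\gamma_p}.
\end{equation}

\begin{lema}[Entropy inequality]\label{entropy}
Let $u_0$ be bounded and compactly supported. Then $\F$ is locally Lipschitz on $[1,\infty)$, and there is a function $\eta(t)\to0$ as $t\to\infty$ such that, for a.e.\ $t\ge1$,
\[
t\,\F'(t)\le-\D(t),\qquad\D(t):=I(t)+\beta\int Vf-n\beta\sigma\int G(f)-\eta(t)\int(1+V)f .
\]
\end{lema}

\begin{proof}
The operator $P$ is bounded on $\LL^1((1+V)dx)$. By Picard's theorem and \eqref{lin}, $u$ is $C^1$ in time with values in $\LL^\infty\cap\LL^1((1+V)dx)$. This justifies the computations below, and shows that
\[
\F(t)=t^{n\beta\sigma}\int G(|u|)\,dx+t^{-\beta p'}\int V|u|\,dx
\]
is locally Lipschitz.

Since $L_p$ is odd and increasing, $|u|_t\le\J|u|$ a.e. We multiply this by the nonnegative functions $G'(|u|)$ and $V$, use \eqref{parts}, and rescale. As $1-n\beta(p-2)=p\beta$, we find
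\begin{equation}\label{dF}
t\F'\le n\beta\sigma\int G(f)-\beta p'\int Vf-\frac1{2\eps^p}\iint\Big(\Delta+L_p(D_{\eps z}f)\,D_{\eps z}V\Big)\,d\mu\,dy,
\end{equation}
where $\Delta=\Delta(f(y+\eps z),f(y))\ge0$. Below, $o(1)$ refers to $t\to\infty$.

\smallskip\noindent\textit{Long jumps: $\eps|z|>1$.} Here $|D_{\eps z}V(y)|\le C(V(y)+|\eps z|^p)$ and $\eps^{-p}\le|z|^p$. Also $|D_{\eps z}f|^{p-1}\le C(f(y)+f(y+\eps z))$ by \eqref{resc}. By symmetry,
\[
\frac1{\eps^p}\iint_{\eps|z|>1}|D_{\eps z}f|^{p-1}|D_{\eps z}V|\le C\int_{\eps|z|>1}|z|^p\,d\mu\int(1+V)f=o(1)\int(1+V)f .
\]

\noindent\textit{Short jumps: $\eps|z|\le1$.} Young's inequality and the second bound in \eqref{Delta} give
\[
|D_{\eps z}f|^{p-1}|D_{\eps z}V|\le\frac1{p'}\Delta+\frac1p\,\frac{f(y)+f(y+\eps z)}2\,|D_{\eps z}V|^p .
\]
We combine the two regions, using symmetry and the first bound in \eqref{Delta}. The last term of \eqref{dF}, with its sign, is then at most
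\begin{equation}\label{last}
-I(t)+\int f(y)\bigg[\frac1{2p}\int_{\eps|z|\le1}\Big|\frac{D_{\eps z}V(y)}\eps\Big|^pd\mu\bigg]dy+o(1)\int(1+V)f .
\end{equation}
Since $\nabla V$ is continuous and homogeneous of degree $p'-1>0$,
\[
\omega(r):=\sup_{|h|\le r}\ \sup_y\frac{|\nabla V(y+h)-\nabla V(y)|}{(1+|y|)^{p'-1}}
\]
is bounded for $r\le1$ and tends to $0$ as $r\to0$. Moreover
\[
\eps^{-1}|D_{\eps z}V(y)|\le|z\cdot\nabla V(y)|+|z|\,\omega(\eps|z|)(1+|y|)^{p'-1}.
\]
By Minkowski's inequality in $\LL^p(\mu)$, dominated convergence and \eqref{HV}, the bracket in \eqref{last} is at most $\beta(p'-1)V+o(1)(1+V)$, uniformly in $y$. Inserting this in \eqref{dF} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume $M\ge0$. In Steps 1--3, $u_0$ is bounded and compactly supported. Put $\F_*=\int(G(F_M)+VF_M)$.

\step{1}{Compactness} Let $t_j\to\infty$, and suppose that $\int Vf_j$ is bounded, where $f_j=|\tilde u(t_j)|$. Let $\varrho_r$ be a standard mollifier. For fixed $r$, the functions $\tilde u(t_j)*\varrho_r$ are uniformly bounded and Lipschitz, and vanish uniformly at infinity. By \eqref{resc},
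\[
\|\tilde u(t_j)-\tilde u(t_j)*\varrho_r\|_\infty\le C(\eps_j+r)^{\gamma_p}.
\]
The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence of $\tilde u(t_j)$ converging in $\LL^\infty$ to a continuous function $U$. By the moment bound it also converges in $\LL^1$. In particular $\int U=M$ and $\int G(f_j)\to\int G(|U|)$.

\step{2}{Rigidity} We claim: \emph{if $t_j\to\infty$ and $\limsup\D(t_j)\le0$, then $\F(t_j)\to\F_*$ along a subsequence.}

Since $\int G(f_j)$ and $\int f_j$ are bounded, so are $I(t_j)$ and $\int Vf_j$. Let $U$ be a limit given by Step 1, and $g=|U|$. For each $z$, $\eps_j^{-1}D_{\eps_jz}\Psi(f_j)\to z\cdot\nabla\Psi(g)$ in distributions. Lower semicontinuity of the $\LL^p$ norm and Fatou's lemma in $z$ give
\[
\frac1{2p}\int\|z\cdot\nabla\Psi(g)\|_p^p\,d\mu(z)\le\liminf I(t_j).
\]
As $\mu$ is not carried by a hyperplane, $\nabla\Psi(g)\in\LL^p$, and the left-hand side equals $\int H(\nabla\Psi(g))$. Therefore
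\begin{equation}\label{limD}
0\ge\D_\infty+\beta\Big(\limsup\int Vf_j-\int Vg\Big),\qquad\D_\infty:=\int\Big(H(\nabla\Psi(g))+\beta Vg-n\beta\sigma G(g)\Big).
\end{equation}

Put $\xi=\beta y\,g^{1/p'}\in\LL^{p'}$. Then $\beta Vg=H^*(\xi)$. By the chain rule, $\beta\sigma\,y\cdot\nabla G(g)=\xi\cdot\nabla\Psi(g)\in\LL^1$. Integrating by parts, with a cut-off at infinity, we obtain
\[
\D_\infty=\int\Big(H(\nabla\Psi(g))+H^*(\xi)+\xi\cdot\nabla\Psi(g)\Big)\,dy .
\]
The integrand is nonnegative by Fenchel's inequality. The other term in \eqref{limD} is nonnegative by Fatou's lemma. So both vanish. This gives $\int Vf_j\to\int Vg$ and
\[
\nabla\Psi(g)=-(\nabla H^*)(\xi)=-g^{1/p}\,\nabla V\qquad\text{a.e.}
\]

On the open set $\{g>0\}$ this means $\nabla(G'(g)+V)=0$. So on each component $O$ of this set, $G'(g)=c_O-V$ for some constant $c_O$. Then $O\subset\{V<c_O\}$, and by continuity of $g$ the set $O$ is relatively closed in $\{V<c_O\}$. The latter set is convex, so it equals $O$, and it contains the origin. Hence there is at most one component, and $g=F_{M'}$ for some $M'\ge0$.

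Since $U$ is continuous, $U=\pm F_{M'}$. Since $\int U=M$, we get $U=F_M$. Thus $\F(t_j)\to\F_*$, as claimed.

\step{3}{Convergence} Fix $\delta>0$. By Step 2 there are $c_\delta>0$ and $T_\delta\ge1$ such that $\D(t)\ge c_\delta$ whenever $t\ge T_\delta$ and $\F(t)\ge\F_*+\delta$. By Lemma \ref{entropy}, $\F'\le-c_\delta/t$ at almost all such times. Since $\F\ge0$ and $\int^\infty dt/t=\infty$, the entropy eventually falls below $\F_*+\delta$, and it cannot exceed this level again. Hence $\limsup_{t\to\infty}\F(t)\le\F_*$.

By Step 1 and Fatou's lemma, every sequence $t_j\to\infty$ has a subsequence along which $\tilde u(t_j)\to U$ in $\LL^1\cap\LL^\infty$, with
\[
\int U=M,\qquad\int\big(G(|U|)+V|U|\big)\le\F_* .
\]
For each $y$, the strictly convex function $s\mapsto G(|s|)+V(y)|s|-c_Ms$ has its minimum on $\R$ at $s=F_M(y)$. Integrating in $y$, we conclude that $U=F_M$. So $\tilde u(t)\to F_M$ in $\LL^1\cap\LL^\infty$, which is the assertion.

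\step{4}{General data} Let $u_0\in\LL^1$, and let $v_0$ be bounded and compactly supported with $\int v_0=M$. By Step 3, $\LL^1$-contractivity and \eqref{diff},
\[
\limsup_{t\to\infty}\Big(\|u(t)-\mathcal B_M(t)\|_1+t^{n\beta}\|u(t)-\mathcal B_M(t)\|_\infty\Big)\le\|u_0-v_0\|_1+C\|u_0-v_0\|_1^{\gamma_1},
\]
with $C=C(n,p,J)$. The right-hand side can be made arbitrarily small.
\end{proof}

\end{document}
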